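\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Flag manifolds as taut hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Taut submanifold, Dupin hypersurface, isoparametric submanifold, flag manifold}
\subjclass[2020]{Primary 53C40}

\begin{abstract}
We prove that the complete flag manifolds of $\R^4$, ${\mathbb C}^4$ and ${\mathbb H}^4$ are taut hypersurfaces of $S^7$, $S^{13}$ and $S^{25}$. They come from a construction that lowers the codimension of an isoparametric submanifold and keeps it taut. Among irreducible root systems of rank at least three, the construction reaches codimension one exactly for $A_3$.
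\end{abstract}

\maketitle

\section{Introduction}

A compact connected submanifold $M$ of a round sphere is \emph{taut} if each height function that is Morse on $M$ has exactly $\beta(M)$ critical points, where $\beta(M)$ is the sum of the ${\mathbb Z}_2$-Betti numbers.

Kuiper asked whether such an $M$ must be real algebraic. Cecil, Chi and Jensen~\cite{CCJ} showed this in dimensions up to four, and Chi~\cite{Chi} treated all dimensions. Wiesendorf~\cite{Wi} recently proved that compact embedded Dupin submanifolds are taut, and that each dimension has only finitely many taut diffeomorphism types. Behind these results lies the question of which manifolds occur, above all as hypersurfaces.

The basic examples are the isoparametric submanifolds and their focal manifolds~\cite{BS,HPT}. Others arise from Lie sphere transformations, tubes and rotations~\cite{Pi}, from the deformations of Pinkall and Thorbergsson~\cite{PT}, from the Hopf lifts of Miyaoka and Ozawa~\cite{MO}, and from taut representations~\cite{GT}; see the surveys~\cite{Ce,Go}.

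A compact hypersurface that is proper Dupin, with $g$ principal curvatures, has $g\in\{1,2,3,4,6\}$ and $\beta=2g$~\cite{Mu,Th1}. If $g=6$, the multiplicities are $1$ or $2$~\cite{GH}. This is the topology of a dihedral Weyl group. An irreducible isoparametric submanifold $F$ of rank $r\ge3$ is a flag manifold~\cite{Th2} of codimension $r-1$ in the sphere. Its tubes are taut hypersurfaces, but they are diffeomorphic to $F\times S^{r-2}$. Can $F$ itself be a taut hypersurface?

In this paper we show that it can. Let $\F=\R,{\mathbb C}$ or ${\mathbb H}$, let $m=\dim_\R\F$, and fix $\gamma>2+\sqrt3$. Consider the Hermitian $4\times4$ matrices $p$ over $\F$ whose eigenvalues are
\begin{equation}\label{spec}
\gamma-s,\quad 1+s,\quad -1+s,\quad -\gamma-s,\qquad\text{where } s=p_{44}/\sqrt3 .
\end{equation}
We prove that their orthogonal projections to the traceless matrices with zero $(4,4)$ entry form a taut hypersurface of a round $S^{6m+1}$, diffeomorphic to the complete flag manifold of $\F^4$ (Theorem~\ref{main}). It has $\beta=24$, and on a dense open set it has six principal curvatures of multiplicity $m$. For $m=4$ this is the pattern that no compact proper Dupin hypersurface can have. After a small change of parameters, no open piece is Lie equivalent to a tube or to a hypersurface of revolution (Theorem~\ref{notube}).

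In particular $U(4)/T^4$ embeds in $\R^{13}$. Complete flag manifolds were known to be stably parallelizable~\cite{SZ}, and so to immerse in codimension one. To our knowledge the embeddings above are new.

These hypersurfaces are one case of a construction that applies to every symmetric space. It lowers the codimension of the flag manifold of $\F^n$ for each $n\ge4$, by an amount that tends to infinity with $n$ (Theorem~\ref{drop}). We determine when it yields a hypersurface: for an irreducible root system of rank at least three, this happens if and only if the system is $A_3$ (Theorem~\ref{only}).

This falls short of a classification of taut hypersurfaces. Theorem~\ref{only} concerns the construction given here, and we do not prove that every taut embedding of a flag manifold comes from it.

The method is to let the spectrum of a matrix depend linearly on the matrix, through a contraction. The solutions then lie on a possibly degenerate quadric, and dividing by its kernel lowers the codimension. Since the eigenvalue map is $1$-Lipschitz, a height function has at most one critical point for each Weyl chamber, which gives tautness. The restriction to $A_3$ comes from the Borsuk--Ulam theorem. Locally, the construction is close to the Combescure and Ribaucour transformations that Dajczer, Florit and Tojeiro~\cite{DFT1,DFT2} apply to Dupin submanifolds and to flat normal bundles; see Remark~\ref{gauss}. What matters here is that the result be compact and free of singularities.

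\section{Preliminaries}

\subsection{Two quoted theorems}
A taut immersion of a compact connected manifold is an embedding~\cite{CW}. By the Morse inequalities, it is therefore enough to construct an immersion into a sphere whose Morse height functions have at most $\beta$ critical points.

We also use the Lusternik--Schnirelmann form of the Borsuk--Ulam theorem~\cite[Theorem 2.1.1]{Ma}: if $k$ open sets cover $S^{k-1}$, one of them contains a pair of antipodal points.

\subsection{A brief review of flag manifolds}
Let $K$ be the connected isotropy group of a symmetric space of noncompact type, acting on the tangent space $\fp$. Fix a maximal abelian subspace $\fa\subset\fp$, of dimension $r$. Let $W$ be the Weyl group and $C\subset\fa$ an open chamber, with edges spanned by $\omega_1,\dots,\omega_r$. Roots are regarded as vectors of $\fa$. For $p\in\fp$, let $\lambda(p)$ be the point where $K\cdot p$ meets $\overline C$.

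The flag manifold is $F=K/L$, where $L$ centralizes $\fa$. A point $x=kL$ gives a linear isometry $\iota_x=k|_\fa:\fa\to\fp$. We need four standard facts~\cite{BS,HPT,Ko}.

\begin{enumerate}
\item[(F1)] Each $p\in\fp$ equals $\iota_x\lambda(p)$ for some $x$. The map $(x,a)\mapsto\iota_xa$ is a diffeomorphism from $F\times C$ onto an open subset of $\fp$.
\item[(F2)] $T_xF=\bigoplus E_\alpha$, summed over the indivisible positive roots. There is an isomorphism $X\mapsto\hat X$ from $T_xF$ to $(\iota_x\fa)^\perp$ under which the $E_\alpha$ become mutually orthogonal, and $X(\iota b)=\ip\alpha b\hat X$ for $X\in E_\alpha$ and $b\in\fa$.
\item[(F3)] If $b,b'$ lie in the same closed chamber, then $\ip{\iota_xb}{\iota_yb'}\le\ip b{b'}$. If both are regular, equality forces $x=y$.
\item[(F4)] $\beta(F)=|W|$.
\end{enumerate}

For the root system $A_{n-1}$ and $\F=\R,{\mathbb C},{\mathbb H}$, the space $\fp$ consists of the traceless Hermitian $n\times n$ matrices, and $\fa$ of the diagonal ones. The vector $\lambda(p)$ lists the eigenvalues in decreasing order. A point of $F={\rm Fl}(\F^n)$ is an ordered decomposition of $\F^n$ into orthogonal lines, with projections $P_1,\dots,P_n$, and $\iota_xa=\sum a_iP_i$. Each $E_\alpha$ has dimension $m$.

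\section{A nonlinear eigenvalue problem and its implications}

Let $T:\fa\to\fp$ be a linear map of norm at most $1$, and let $c\ne0$ lie in its kernel. We study the equation
\begin{equation}\label{eq}
\lambda(p)=c+T^*p,\qquad p\in\fp .
\end{equation}
For $T=0$ and $c\in C$, its solutions form the isoparametric orbit $K\cdot c$.

\begin{definition}
The pair $(c,T)$ is \emph{admissible} if, for every $x\in F$, the operator $1-T^*\iota_x$ on $\fa$ is invertible and
\[
a(x):=(1-T^*\iota_x)^{-1}c\ \in\ C .
\]
We put $I=\ker(1-T^*T)$, the subspace on which $T$ is isometric, and $k=\dim I$.
\end{definition}

For an admissible pair, (F1) shows that the solutions of~\eqref{eq} are the points $p(x)=\iota_xa(x)$, and that they form a submanifold of $\fp$ of codimension $r$. The form
\[
h(p,q)=\ip pq-\ip{T^*p}{T^*q}
\]
is positive semidefinite with kernel $T(I)$. It makes $E=\fp/T(I)$ a Euclidean space. Let $f:F\to E$ send $x$ to the class of $p(x)$.

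\begin{proposition}\label{taut}
If $(c,T)$ is admissible, then $f$ is a taut embedding of $F$ into the sphere of radius $|c|$ in $E$. Its codimension in that sphere is $r-1-k$, and its normal bundle is flat.
\end{proposition}

\begin{proof}
Write $a=a(x)$ and $p=p(x)$. We have $T^*p=a-c$, and this is orthogonal to $c$ because $Tc=0$. Hence $h(p,p)=|a|^2-|a-c|^2=|c|^2$.

Let $X\in E_\alpha$ and $Y\in E_{\alpha'}$. By (F2) and~\eqref{eq},
\begin{equation}\label{dp}
Xp=\ip\alpha a\hat X+\iota_x(Xa),\qquad T^*(Xp)=Xa .
\end{equation}
The two terms of $Xp$ are orthogonal, so
\begin{equation}\label{metric}
h(Xp,Yp)=\ip\alpha a\ip{\alpha'}a\ip{\hat X}{\hat Y}.
\end{equation}
Since $a$ is regular, this form is positive definite, and $f$ is an immersion. The codimension follows from $\dim E=\dim F+r-k$.

For $b\in\fa$ put
\[
\nu_b(x)=\iota_xb-Tb .
\]
By~\eqref{dp}, $\ip{\nu_b}{Xp}=\ip b{Xa}-\ip b{Xa}=0$. The map $b\mapsto\nu_b(x)$ is injective, because $\iota_x^*\nu_b(x)=(1-T^*\iota_x)^*b$. So the vectors $\nu_b(x)$ fill the normal space of $p(F)$ in $\fp$.

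The height functions of $f$ are the functions $\ip qp$ with $q\perp T(I)$. Such a function is critical at $x$ exactly when $q=\nu_b(x)$ for some $b$. Differentiating $\ip{\nu_b}{Yp}=0$ along $X$ gives its Hessian there:
\begin{equation}\label{hess}
{\rm Hess}(X,Y)=-\ip\alpha b\ip{\alpha'}a\ip{\hat X}{\hat Y}.
\end{equation}
By~\eqref{metric} and~\eqref{hess}, the corresponding shape operator acts on $E_\alpha$ as the scalar
\begin{equation}\label{curv}
-\ip\alpha b/\ip\alpha a .
\end{equation}
All shape operators therefore commute, so the normal bundle is flat. Moreover, the critical point is nondegenerate exactly when $b$ is regular.

Now let the height function be Morse. Suppose $q=\nu_b(x)=\nu_{b'}(y)$ with $b,b'$ in the same open chamber. Then $\iota_xb-\iota_yb'=T(b-b')$, and (F3) gives
\[
|b-b'|\le|\iota_xb-\iota_yb'|=|T(b-b')|\le|b-b'| .
\]
The equality case of (F3) yields $x=y$. So there are at most $|W|=\beta(F)$ critical points, and $f$ is a taut embedding.
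\end{proof}

\begin{remark}\label{gauss}
Suppose that $T$ has rank one and sends a unit vector $b$ to a unit vector $e$. Let $Q$ be the orthogonal projection onto $e^\perp\cong E$. Then
\[
f(x)=Q\iota_xc+\ip{\iota_xc}{e}\,\frac{Q\iota_xb}{1-\ip{\iota_xb}{e}} .
\]
The fraction is the stereographic projection of the orbit $K\cdot b$ from $e$, and $f$ is the image of the parallel normal field $\iota_xc$ under this conformal map. So in this case $f$ is a Gauss map, which is a special Combescure transform in the sense of~\cite{DFT1}.
\end{remark}

From now on the root system is irreducible, so that $\ip{\omega_i}{\omega_j}>0$ for all $i,j$. The next lemma produces admissible pairs.

\begin{lemma}\label{suff}
Let $c_0\ne0$ lie in the relative interior of a face of $\overline C$, and let $S$ be the linear span of that face. Let $I\subset S\cap c_0^\perp$ be a subspace, and let $T$ be isometric on $I$ and zero on $I^\perp$. Suppose that
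\begin{equation}\label{ineq}
|b|^2>\ip{\lambda(Tb)}{c_0+b}
\end{equation}
for every $b$ on the boundary of the polytope $\{b\in I: c_0+b\in\overline C\}$. Then $(c,T)$ is admissible for some $c$.
\end{lemma}

\begin{proof}
The polytope is compact, since $\ip\cdot{c_0}$ is positive on $\overline C\setminus\{0\}$, and it has $0$ in its interior. The simple roots orthogonal to $S$ are a basis of $S^\perp$. Choose $c_1\in S^\perp$ positive on each of them, and set $c=c_0+\varepsilon c_1$.

For small $\varepsilon>0$ we have $c\in C$ and $c\perp I$. The polytope $P=\{b\in I:c+b\in\overline C\}$ is cut out by the remaining simple roots, so it is close to the original one. Hence~\eqref{ineq} holds on $\partial P$ with $c$ in place of $c_0$.

Fix $x\in F$, and consider the affine vector field $V(b)=b-T^*\iota_x(c+b)$ on $I$. By (F1) and (F3), for $b\in\partial P$,
\[
\ip{V(b)}b=|b|^2-\ip{\iota_x(c+b)}{Tb}\ge|b|^2-\ip{c+b}{\lambda(Tb)}>0 .
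\]
By Brouwer's theorem $V$ has a zero $b$ in the interior of $P$. The zero set is an affine subspace that misses $\partial P$, so it is a single point. The kernel of $1-T^*\iota_x$ lies in $I$, and is therefore trivial. Finally $a(x)=c+b\in C$.
\end{proof}

In the other direction, admissibility has the following consequence.

\begin{lemma}\label{nec}
Let $(c,T)$ be admissible. The unit sphere of $I$ is covered by the open sets
\[
D_i=\{b\in I:\ |b|=1,\ \ip{\omega_i}b>\ip{\omega_i}{\lambda(Tb)}\},\qquad 1\le i\le r .
\]
No $D_i$ contains an antipodal pair.
\end{lemma}

\begin{proof}
Let $b\in I$ be a unit vector. Then $b=T^*Tb$ is orthogonal to $c$. Put $\tau=\lambda(Tb)$, choose $x$ with $Tb=\iota_x\tau$, and let $a=a(x)$. Then
\[
\ip ab=\ip cb+\ip{\iota_xa}{Tb}=\ip a\tau .
\]
The vector $a$ is a combination of the $\omega_i$ with positive coefficients. If $b$ lay in no $D_i$, we would get $\ip{\omega_i}{b-\tau}=0$ for all $i$, that is, $b=\tau$. Then $T^*\iota_xb=T^*Tb=b$, contradicting admissibility. The last assertion holds because $\ip{\omega_i}b>0$ on $D_i$.
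\end{proof}

\section{The proofs}

We first construct the hypersurfaces. Let $E_{44}$ denote the matrix unit.

\begin{theorem}\label{main}
Let $\gamma>2+\sqrt3$. As $p$ runs over the Hermitian $4\times4$ matrices over $\F$ with eigenvalues~\eqref{spec}, the matrices
\[
p-\tfrac13p_{44}(4E_{44}-1)
\]
form a taut hypersurface in the sphere of radius $\sqrt{2\gamma^2+2}$ in the $(6m+2)$-dimensional space $\{q\in\fp:q_{44}=0\}$. It is diffeomorphic to ${\rm Fl}(\F^4)$. On a dense open set it has six principal curvatures, each of multiplicity $m$.
\end{theorem}

\begin{proof}
Put
\[
c=(\gamma,1,-1,-\gamma),\qquad b_0=(-1,1,1,-1),\qquad e=(4E_{44}-1)/\sqrt3 .
\]
Then $c\perp b_0$ and $|b_0|=|e|=2$. Define $T$ by $Tb_0=e$ and $T=0$ on $b_0^\perp$. Thus $I=\R b_0$ and $T^*p=(p_{44}/\sqrt3)\,b_0$.

For $x=(P_1,\dots,P_4)$ let $w_i=(P_i)_{44}$. These numbers are nonnegative and sum to $1$. The equation $a=c+T^*\iota_xa$ says that $a=c+sb_0$, where
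\begin{equation}\label{s}
s\sum_iw_i\bigl(\sqrt3-(b_0)_i\bigr)=\sum_iw_ic_i .
\end{equation}
The coefficient of $s$ is positive, so $1-T^*\iota_x$ is invertible. By~\eqref{s}, $s$ is a weighted mean of the four numbers
\[
\pm\frac{\gamma}{\sqrt3+1},\qquad\pm\frac1{\sqrt3-1}.
\]
For $\gamma>2+\sqrt3$ each has absolute value less than $(\gamma-1)/2$. The consecutive differences of the entries of $a$ are $\gamma-1-2s$, $2$ and $\gamma-1+2s$, so $a\in C$. Hence $(c,T)$ is admissible.

A matrix with eigenvalues~\eqref{spec} has the form $\iota_x(c+sb_0)$ with $s$ satisfying~\eqref{s}, so it is one of the $p(x)$. Orthogonal projection identifies $E$ with $e^\perp=\{q_{44}=0\}$. Proposition~\ref{taut}, with $r=3$ and $k=1$, now gives the first two assertions.

The normal plane of $f$ in $E$ consists of the $\nu_b(x)$ orthogonal to $e$. These are the ones with $b$ in the plane
\[
\Pi_x=n_x^\perp\subset\fa,\qquad n_x=b_0-\iota_x^*e=b_0-\tfrac1{\sqrt3}\bigl(4w-(1,1,1,1)\bigr).
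\]
By~\eqref{curv}, the principal curvatures belonging to two roots $\alpha,\alpha'$ agree at $x$ exactly when $\Pi_x$ contains the line $\alpha^\perp\cap\alpha'^\perp$, that is, when $n_x\in{\rm span}(\alpha,\alpha')$. Every point $w$ of the standard simplex occurs, so the vectors $n_x$ fill a set with interior in $\fa$. The coincidences therefore take place on a proper analytic subset of $F$.
\end{proof}

Recall that an oriented hypersphere of the unit sphere, with center $q$ and signed radius $t$, has Lie coordinates $(q,\cos t,\sin t)$, on which Lie sphere transformations act linearly. For a tube, a cylinder or a hypersurface of revolution, one family of curvature spheres lies in a hyperplane in these coordinates~\cite{Pi}.

\begin{theorem}\label{notube}
There are taut hypersurfaces ${\rm Fl}(\F^4)\subset S^{6m+1}$, arbitrarily close to those of Theorem~\ref{main}, for which none of the six families of curvature spheres lies in a hyperplane, even over an open subset.
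\end{theorem}

\begin{proof}
Keep $c$ and $e$. Replace $b_0$ by a nearby \emph{regular} vector of length $2$ orthogonal to $c$, and define $T$ and $\Pi_x$ as before. Admissibility persists because $F$ is compact, and the principal curvatures remain distinct on a dense open set. Rescale so that $|c|=1$.

For $b\in\Pi_x$, the vector $\nu_b(x)$ is the projection of $\iota_xb$ to $e^\perp$. Its length equals that of the component $b^\perp$ of $b$ in the plane $b_0^\perp$. Also $\nu_{a(x)}(x)=f(x)$ and $a(x)^\perp=c$. It follows from~\eqref{curv} that the curvature sphere belonging to $\alpha$ has Lie coordinates $(\nu_b(x),b^\perp)$, where $b=b(x)$ spans the line $\Pi_x\cap\alpha^\perp$.

Suppose a linear relation holds among these coordinates on an open set. By analyticity it holds on all of $F$:
\begin{equation}\label{rel}
\ip{\iota_xb(x)}q=\ip{b(x)}\eta,\qquad q\in e^\perp,\quad\eta\in b_0^\perp .
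\end{equation}
Let $G$ be the group $O(3)$, $U(3)$ or $Sp(3)$ acting on the first three coordinates. It fixes $e$, so $\Pi_{gx}=\Pi_x$. As a $G$-module, $e^\perp$ is the sum of two inequivalent nontrivial irreducible modules: the traceless Hermitian $3\times3$ matrices, and $\F^3$. Averaging~\eqref{rel} over $G$ shows that both sides vanish for all $x$.

We claim that the vectors $\nu_{b(x)}(x)$ span $e^\perp$. Their span is $G$-invariant, so it is enough to find a nonzero component in each summand.

If all $w_i>0$, the fourth basis vector is not an eigenvector of $\iota_xb$, because $b\ne0$ is traceless. So the $\F^3$-component is nonzero. Next, write $\alpha=\epsilon_i-\epsilon_j$, and let $x$ consist of the coordinate axes, with the fourth axis in position $j$. If the upper $3\times3$ block of $\iota_xb$ were scalar, then $b_i=b_j$ would make all four entries of $b$ equal, and so $b=0$. This proves the claim, and hence $q=0$.

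The lines $\R b(x)$ are not all the same. Otherwise $\ip{\iota_xb}e=\ip b{b_0}$ would be constant on a nonzero $K$-orbit, which is impossible since $\fp$ is irreducible. So these lines span $\alpha^\perp$, and $\eta$ is a multiple of $\alpha$. As $\eta\perp b_0$ and $b_0$ is regular, $\eta=0$.
\end{proof}

The standard embeddings of ${\rm Fl}(\F^n)$ have codimension $n-2$ in the sphere. We now lower this.

\begin{theorem}\label{drop}
For every $n\ge4$, ${\rm Fl}(\F^n)$ has a taut embedding in a sphere with codimension $n-3$. If $q\ge3$ is an integer and $n\ge q(q^2+1)$, it has one with codimension $n-q$.
\end{theorem}

\begin{proof}
By Proposition~\ref{taut} we need admissible pairs with $k=1$ and $k=q-2$. We apply Lemma~\ref{suff}.

Let $u$ and $v$ be the unit vectors along $(n-1,-1,\dots,-1)$ and $(1,\dots,1,1-n)$, so that $\ip uv=1/(n-1)$. Take $c_0=u+v$ and $I=\R(u-v)$, and let $T(u-v)=|u-v|\,v$. The boundary points of the polytope are $b=\pm(u-v)$. At these, $c_0+b$ is $2u$ or $2v$, while $\lambda(Tb)$ is $|b|v$ or $|b|u$, respectively. So~\eqref{ineq} reads $|u-v|>2/(n-1)$. This is equivalent to $(n-1)(n-2)>2$, which holds for $n\ge4$.

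For the second assertion, divide $\{1,\dots,n\}$ into $q$ consecutive blocks, each of size at least $N=q^2+1$. Let $S\subset\fa$ consist of the vectors constant on each block. Let $c_0\in S$ decrease by $1$ from each block to the next, and put $I=S\cap c_0^\perp$, of dimension $q-2$. Choose a linear isometry $b\mapsto\tilde b$ of $I$ into $\R^{n-1}$, and set
\[
Tb=\frac1{\sqrt2}\begin{pmatrix}0&\tilde b\\ \tilde b^{\,t}&0\end{pmatrix},
\qquad\text{so that}\quad\lambda(Tb)=\frac{|b|}{\sqrt2}(1,0,\dots,0,-1).
\]
Any two entries of $b\in S$ differ by at most $\sqrt{2/N}\,|b|$. On the boundary of the polytope two entries of $b$ differ by $1$, so $|b|\ge\sqrt{N/2}$. There we get
\[
|b|-\frac{\ip{\lambda(Tb)}{c_0+b}}{|b|}
\ge|b|\Bigl(1-\frac1{\sqrt N}\Bigr)-\frac{q-1}{\sqrt2}
\ge\frac{\sqrt N-q}{\sqrt2}>0 . \qedhere
\]
\end{proof}

It remains to decide when the construction gives a hypersurface.

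\begin{theorem}\label{only}
Let the root system be irreducible of rank $r\ge3$. There is an admissible pair for which $f(F)$ is a hypersurface of the sphere if and only if the root system is $A_3$.
\end{theorem}

\begin{proof}
Theorem~\ref{main} covers the three symmetric spaces of type $A_3$. Suppose that the type is different and that $(c,T)$ is admissible with $k=r-2$.

Call two indices $i,j$ \emph{close} if no $b$ satisfies $b\in D_i$ and $-b\in D_j$. Then $D_i\cup D_j$ contains no antipodal pair. We will show that all indices are close when $r=3$, and that there are two disjoint close pairs when $r\ge4$. In either case, merging the corresponding sets of Lemma~\ref{nec} covers $S^{k-1}$ by $r-2=k$ open sets without antipodal pairs. This contradicts the Lusternik--Schnirelmann theorem.

\medskip
\noindent{\bf Case 1.} The type is not $A_r$.

Let $\theta<\pi/2$ be the largest angle between two of the $\omega_i$. Every nonzero vector of $\overline C$ makes an angle at most $\theta$ with each $\omega_i$. If $b\in D_i$, then $\lambda(Tb)$ is a unit vector of $\overline C$, so $\angle(b,\omega_i)<\theta$. By the triangle inequality, $i$ and $j$ are close whenever
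\begin{equation}\label{angle}
\angle(\omega_i,\omega_j)\le\pi-2\theta .
\end{equation}

For $E_6,E_7,E_8,F_4$ and for $B_3,C_3,BC_3$, the values of $\cos\theta$ are
\[
\tfrac12,\quad\tfrac1{\sqrt3},\quad\tfrac1{\sqrt2},\quad\tfrac1{\sqrt2},\quad\text{and}\quad\tfrac1{\sqrt3}.
\]
So $\theta\le\pi/3$, and all indices are close.

For $B_r,C_r,BC_r$ with $r\ge4$, take $\omega_i=\epsilon_1+\dots+\epsilon_i$. For $D_r$, replace the last two by $\epsilon_1+\dots+\epsilon_{r-1}\mp\epsilon_r$. In all these cases $\cos\theta=1/\sqrt r$, so $\pi-2\theta=2\delta$ with $\delta=\arcsin(1/\sqrt r)$. The angle between $\omega_{r-1}$ and $\omega_r$ is $\delta$, or $2\delta$ for $D_r$. The angle between $\omega_{r-3}$ and $\omega_{r-2}$ is $\arcsin(1/\sqrt{r-2})$. This is at most $2\delta$, because $\sin2\delta=2\sqrt{r-1}/r$ and $4(r-1)(r-2)\ge r^2$. So both pairs satisfy~\eqref{angle}.

\medskip
\noindent{\bf Case 2.} The type is $A_{n-1}$ with $n\ge5$.

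Write $\ip{\omega_l}b=\sigma_l(b)=b_1+\dots+b_l$. We show that $i$ and $i+1$ are close for $i=\lfloor n/2\rfloor-1$ and for $i=\lfloor n/2\rfloor+1$. Put $i'=n-1-i$ and $\mu=\min(i,i')$. Then $\mu\ge1$ and $\mu\ge n/2-2$.

Suppose $b\in D_i$ and $-b\in D_{i+1}$, and let $\tau=\lambda(Tb)$. Since $\sigma_{i+1}(\lambda(-Tb))=\sigma_{i'}(\tau)$, we have
\[
\sigma_i(\tau)+\sigma_{i'}(\tau)<\sigma_i(b)-\sigma_{i+1}(b)=-b_{i+1}\le\sqrt{(n-1)/n},
\]
where the last step uses that $b$ is a traceless unit vector. As $|\tau|=1$, it suffices to prove
\begin{equation}\label{last}
\sigma_i(\tau)+\sigma_{i'}(\tau)\ge\sqrt{(n-1)/n}\;|\tau|\qquad\text{for all }\tau\in\overline C .
\end{equation}

The left side is linear and the right side is convex, so we need only test the edges of $\overline C$. Let $\tau$ have $j$ entries equal to $n-j$, followed by $n-j$ entries equal to $-j$. The square of the right side of~\eqref{last} is then $(n-1)j(n-j)$, and the left side equals
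\[
\begin{cases}
j(n+1)&\text{if } j\le\mu,\\
\mu n+j&\text{if } \mu<j<n-1-\mu,\\
(n-1)(n-j)&\text{if } j\ge n-1-\mu .
\end{cases}
\]
In the first range~\eqref{last} follows from $j(n+1)^2\ge(n-1)(n-j)$, and in the third from $(n-1)(n-j)\ge j$. In the middle range it is enough to have $(\mu n+j)^2\ge(n-1)n^2/4$. For $n\ge7$ this holds because $4\mu^2\ge(n-4)^2\ge n-1$. For $n=5,6$ we have $\mu n+j\ge n+2$, and the inequality follows from $49\ge25$ and $64\ge45$.

This proves~\eqref{last}, and with it the theorem.
\end{proof}

\end{document}
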